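\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\supp}{\operatorname{supp}}
\title[Mixed zero correlations in the optimal range]{Mixed zero correlations over number fields in the optimal Fourier range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ye has expanded the mixed cumulants of zeros of automorphic $L$-functions over different number fields to every order in $1/\log T$, for separable tests whose Fourier widths satisfy $c\sum\sigma_j<1$. We determine the best constant in this condition. The expansions hold for $c\sum\sigma_j\le2$, and for all joint tests supported in a closed region containing these boxes. The constant $2$ cannot be increased: for every $\varepsilon>0$ and infinitely many $r$, some $r$th cumulant of the zeros of $\zeta$ with total width below $2+\varepsilon$ does not tend to zero. Both results are unconditional. Thus the Gaussian behaviour of zeta zeros in the range of Rudnick and Sarnak ends exactly at the boundary of that range. The obstruction is a quadratic relation among prime sums, forced by the functional equation, which independent phases do not satisfy. Given the pair prime number theorems, we also expand the raw and distinct-index correlations in the same region.
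\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix number fields $E,F$ and unitary cuspidal automorphic representations $\Pi$ of $\mathrm{GL}_m(\mathbb A_E)$ and $\pi$ of $\mathrm{GL}_n(\mathbb A_F)$. A \emph{label} $C$ stands for either of them. Let $c>0$ and $\lambda=c\log T$. Write $X_C(t;f)$ for the sum of $f(\lambda(\gamma-t)/2\pi)$ over the zeros $\frac12+i\gamma$ of $L(s,C)$, less its archimedean and polar part. Write $\cum_T$ for a joint cumulant under a smooth average over $t\in[T,2T]$. For $r\ge3$, Ye \cite[Theorem 7.2]{Ye} proved
\begin{equation}\label{in:cum}
\cum_T\bigl(X_{C_1}(t;f_1),\ldots,X_{C_r}(t;f_r)\bigr)
=\frac{(-1)^r\Gamma_{\boldsymbol C,\boldsymbol0}}{\lambda^r}\prod_j\widehat f_j(0)+O(\lambda^{-r-1}),
\end{equation}
together with all later terms, provided that $\supp\widehat f_j\subset[-\sigma_j,\sigma_j]$ and
\begin{equation}\label{in:box}
c\sum_j\sigma_j<1.
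\end{equation}
The constant $\Gamma_{\boldsymbol C,\boldsymbol0}$ is a convergent sum over primes of products of Satake traces. Larger supports and joint tests were left open. We show that the largest constant admissible in \eqref{in:box} is $2$, and that it is attained.

\subsection{The closed region}
For $\xi\in\R^r$ put $\xi^{\pm}=\sum_j\max(\pm\xi_j,0)$, and define
\begin{equation}\label{in:region}
\Omega_r=\{\xi\in\R^r:\ c\min(\xi^+,\xi^-)\le1\}.
\end{equation}
Theorem~\ref{cl:higher} gives the complete expansion of every cumulant of order $r\ge3$, for arbitrary $E,F,\Pi,\pi$ and every joint test whose Fourier transform is supported in $\Omega_r$. In particular \eqref{in:cum} holds whenever
\begin{equation}\label{in:two}
c\sum_j\sigma_j\le2.
\end{equation}
It also holds with one $\sigma_j$ arbitrarily large, if the others have sum at most $1/c$. Theorem~\ref{cl:raw} treats raw and distinct-index correlations in $\Omega_r$. As in \cite{Ye}, their expansion requires a prime number theorem for each pair of labels. Proposition~\ref{pr:real} supplies it for a class of representations over arbitrary totally real fields.

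\subsection{Failure beyond the region}
Our principal result is Theorem~\ref{sh:main}. Let every label be the Riemann zeta function. For every $\varepsilon>0$ there are infinitely many $r$ which admit real tests with
\begin{equation}\label{in:fail}
c\sum_j\sigma_j<2+\varepsilon,\qquad
\limsup_{T\to\infty}\bigl|\cum_T\bigl(X(t;f_1),\ldots,X(t;f_r)\bigr)\bigr|>0 .
\end{equation}
So \eqref{in:cum} fails beyond \eqref{in:two}, and by a term of constant size.

We do not evaluate any off-diagonal sum over primes. The proof is suggested by the coefficients $e_k$ of the characteristic polynomial of an $N\times N$ unitary matrix. They are polynomials in the traces of powers, and $e_k=e_N\overline{e_{N-k}}$. Hence
\[
e_k\overline{e_{k'}}=\overline{e_{N-k}}\,e_{N-k'}.
\]
Independent Gaussian traces violate this relation. For $k$ just below $N$ and $k'$ just below $N/2$, the violation appears in a moment of total degree just above $2N$. For $\zeta$, the $e_k$ correspond to segments of the Dirichlet series. We remove the small primes so that these segments become polynomials of bounded degree in prime sums. The relation then survives approximately, outside a small set of heights.

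\subsection{Earlier work}
After Montgomery \cite{Mon} and Hejhal \cite{Hej}, Rudnick and Sarnak \cite{RS} found the leading term of all correlations for cuspidal $L$-functions over $\Q$. Their tests live on the hyperplane $\sum\xi_j=0$, where their range is $c\sum|\xi_j|<2$. Their Hypothesis~H has since been established by Jiang \cite{Jiang} and, in the form used here, by Ye \cite{Ye}. Conrey and Snaith \cite{CS} derived lower-order terms for $\zeta$ from the ratios conjecture. A second paper of Ye \cite{Ye2} obtains all lower-order terms, in the strict small-support range, for products of cuspidal $L$-functions over $\Q$.

In the interior of $\Omega_r$ our comparison theorem is the diagonal argument of \cite{RS}. Section~\ref{cl:section} combines it with the arithmetic of \cite{Ye}, so that no automorphic induction is needed, and adds the boundary. For the pair correlation of $\zeta$ the endpoint goes back to Goldston and Montgomery \cite{GM}.

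Hughes and Rudnick \cite{HR} expressed the results in this range as the Gaussian behaviour of low moments of linear statistics. Random matrix theory predicts that this behaviour stops at the constant $2$. We know of no earlier proof that it does, even under the Riemann hypothesis. The known correlations do not identify the limiting process, as Lagarias and Rodgers \cite{LR} showed. Our removal of the small primes follows the hybrid product of Gonek, Hughes and Keating \cite{GHK}, and we control it by a theorem of Selberg and Tsang.

\subsection{Conventions}
No Riemann hypothesis is assumed, so the $\gamma$ may be complex. Zeros are counted with multiplicity. We put $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$, and $\widehat f$ is always smooth and compactly supported. Implied constants may depend on the representations, the tests, the height weight, $c$ and $r$.

\section{Zero statistics and the arithmetic inputs}

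\subsection{The explicit formula}
Let $L(s,C)$ have degree $\Delta_C$ over $\Q$, conductor $Q_C$ and gamma factor $\prod_\nu\Gamma_\R(s+\mu_{C,\nu})$. Write $-(L'/L)(s,C)=\sum b_C(p^k)(\log p)p^{-ks}$. On the set $\mathcal Q=\{p^k:k\in\mathbb Z,\ k\ne0\}$ define
\[
\beta_C(p^k)=b_C(p^k)p^{-k/2}\log p,\qquad \beta_C(p^{-k})=\overline{\beta_C(p^k)}\qquad(k\ge1).
\]
The explicit formula \cite[Proposition 2.1]{RS}, \cite[\S7.1]{Ye} states that the sum of $f(\lambda(\gamma-t)/2\pi)$ over the zeros of the completed function is $M_C(t;f)+X_C(t;f)$, where
\begin{align}
X_C(t;f)&=-\frac1\lambda\sum_{q\in\mathcal Q}\beta_C(q)\widehat f\Bigl(\frac{\log q}\lambda\Bigr)q^{-it},\notag\\
M_C(t;f)&=\frac1\lambda\int_\R f(x)\,W_C\Bigl(t+\frac{2\pi x}\lambda\Bigr)dx+\sum_{\gamma'}f\Bigl(\frac{\lambda(\gamma'-t)}{2\pi}\Bigr).\label{ze:M}
\end{align}
Here $\frac12+i\gamma'$ runs over the poles, and $W_C(v)=\log Q_C+2\Re\sum_\nu(\Gamma_\R'/\Gamma_\R)(\frac12+iv+\mu_{C,\nu})$.

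\subsection{Joint tests and the phase model}
Fix $w\in C_c^\infty((1,2))$ with $w\ge0$ and $\int w=1$, and put $\E_TU=\int w(u)U(Tu)\,du$. For labels $C_1,\ldots,C_r$ and $\Phi\in C_c^\infty(\R^r)$ define
\begin{equation}\label{ze:moment}
\fM_T(\Phi)=\frac{(-1)^r}{\lambda^r}\sum_{\bq\in\mathcal Q^r}\Phi\Bigl(\frac{\log\bq}\lambda\Bigr)\prod_j\beta_{C_j}(q_j)\cdot\E_T\prod_jq_j^{-it}.
\end{equation}
Define $\fC_T(\Phi)$ in the same way, with $\cum_T(q_1^{-it},\ldots,q_r^{-it})$ as the last factor. For $\Phi=\bigotimes\widehat f_j$ these are the joint moment and the joint cumulant of the $X_{C_j}(t;f_j)$.

Let $\e$ be the random multiplicative character of $\Q_{>0}$ whose values $\e(p)$ are independent and uniform on the unit circle. Replacing $q^{-it}$ by $\e(q)$, and $\E_T$ by the expectation $\E$, defines $\fM_T^0$ and $\fC_T^0$. By independence and rotation invariance, $\cum(\e(q_1),\ldots,\e(q_r))$ vanishes unless the $q_j$ are powers of one prime and $\prod q_j=1$.

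\subsection{Three quoted estimates}
By \cite[Lemma 7.4]{Ye},
\begin{equation}\label{ze:square}
\sum_{1<q\le e^L}|\beta_C(q)|^2\ll L^2\qquad(L\ge1).
\end{equation}
By \cite[Theorem 6.2 and Remark 6.3]{Ye}, for $r\ge3$ and every $J\ge0$,
\begin{equation}\label{ze:blocks}
\sum_p\ \sum_{\substack{k_1+\cdots+k_r=0\\k_j\ne0}}\Bigl(\sum_j|k_j|\log p\Bigr)^J\prod_j|\beta_{C_j}(p^{k_j})|<\infty.
\end{equation}
The \emph{pair prime number theorem} for $(C,D)$ is the assertion that, for every $A>0$,
\begin{equation}\label{ze:PNT}
\sum_{p^k\le x}(\log p)b_C(p^k)\overline{b_D(p^k)}=\rho_{C,D}\,x+O_A\bigl(x(\log2x)^{-A}\bigr).
\end{equation}
If it holds, \cite[Theorem 5.2]{Ye} gives constants $c_{C,D,l}$ such that, for $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{ze:pair}
\frac1{\lambda^2}\sum_{q>1}\beta_C(q)\overline{\beta_D(q)}\,\phi\Bigl(\frac{\log q}\lambda\Bigr)
=\rho_{C,D}\int_0^\infty u\phi(u)\,du+\sum_{l\le J}\frac{c_{C,D,l}\phi^{(l)}(0)}{\lambda^{l+2}}+O(\lambda^{-J-3}).
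\end{equation}

\section{Correlations in the closed region}\label{cl:section}

\subsection{Comparison with independent phases}
For $\bq\in\mathcal Q^r$ let $a$ be the product of the $q_j>1$, and $b$ the product of the $q_j^{-1}$ with $q_j<1$. Put $K_A(\bq)=(1+T|\log(a/b)|)^{-A}$. Integration by parts gives $\E_T(a/b)^{-it}\ll_AK_A(\bq)$. If $a\ne b$, then $|\log(a/b)|\ge1/(2\min(a,b))$. Using the previous bound with exponent $2A$, we obtain
\begin{equation}\label{cl:kernel}
\E_T(a/b)^{-it}-\mathbf 1_{a=b}\ll_A\Bigl(\frac{\min(a,b)}T\Bigr)^AK_A(\bq).
\end{equation}

\begin{lemma}[Near-diagonal bound]\label{cl:near}
Fix $L>0$. If $A$ is large enough, the sum of $K_A(\bq)\prod_j|\beta_{C_j}(q_j)|$ over all $\bq$ with $|\log q_j|\le L\lambda$ and $\min(a,b)\le T$ is $O(\lambda^{2r})$.
\end{lemma}
\begin{proof}
Fix the set of indices with $q_j>1$, and let $u$ be its size. Let $x_a$ be the sum of $\prod|\beta_{C_j}(q_j)|$ over the choices of these coordinates with product $a$. Define $y_b$ likewise from the other coordinates. An integer $a\le T^{O(1)}$ has $O(\lambda)$ prime-power divisors, so there are $O(\lambda^u)$ such choices. Cauchy--Schwarz and \eqref{ze:square} give $\sum x_a^2\ll\lambda^{3u}$ and $\sum y_b^2\ll\lambda^{3(r-u)}$.

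By Schur's test it suffices to bound the row sums of the symmetric matrix $K_A\mathbf 1_{\min(a,b)\le T}$, indexed by $a,b\le T^{O(1)}$. Entries with $|\log(a/b)|\ge1/2$ contribute $T^{O(1)-A}$. For the other nonzero entries $a,b\le2T$, whence $T|\log(a/b)|\ge|a-b|/2$. Every row sum is therefore $O(1)$.
\end{proof}

\begin{theorem}[Comparison up to the boundary]\label{cl:comparison}
Let $r\ge1$ and $\supp\Phi\subset\Omega_r$. For every $N$,
\[
\fM_T(\Phi)=\fM_T^0(\Phi)+O(\lambda^{-N}),\qquad \fC_T(\Phi)=\fC_T^0(\Phi)+O(\lambda^{-N}).
\]
If $c\min(\xi^+,\xi^-)<1$ on $\supp\Phi$, both errors are $O(T^{-N})$.
\end{theorem}
\begin{proof}
A cumulant is a linear combination, over partitions $\mathcal P$ of $\{1,\ldots,r\}$, of products of block moments. The moment corresponds to the partition with one block. Put $\xi=\log\bq/\lambda$ and $\tau=1/c-\min(\xi^+,\xi^-)$. On $\supp\Phi$ we have $\tau\ge0$ and $\min(a,b)/T=e^{-\lambda\tau}$. Passing to a subtuple $\bq_B$ does not increase $\min(a,b)$. Replacing one block at a time and using \eqref{cl:kernel}, we find
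\[
\prod_{B\in\mathcal P}\E_T\prod_{j\in B}q_j^{-it}-\prod_{B\in\mathcal P}\E\prod_{j\in B}\e(q_j)
\ll e^{-A\lambda\tau}\prod_{B\in\mathcal P}K_A(\bq_B).
\]
By Lemma~\ref{cl:near}, applied to each block, the total error is
\[
\ll\lambda^{r}\sup_{\xi\in\supp\Phi}|\Phi(\xi)|e^{-A\lambda\tau}.
\]
This proves the last assertion, since there $\tau$ is bounded away from zero.

In general $\Phi(\xi)\ll_N\tau^N$. This is trivial if $\tau=1/c$. Otherwise $\xi$ has coordinates of both signs. Moving one coordinate of each sign away from zero by more than $\tau$ leaves $\Omega_r$, and reaches a point where all derivatives of $\Phi$ vanish. Taylor's formula gives the claim. Finally $\tau^Ne^{-\lambda\tau}\ll\lambda^{-N}$, and $N$ is arbitrary.
\end{proof}

\subsection{Connected terms}
For $r\ge3$ and a multi-index $\ba$ put
\[
\Gamma_{\boldsymbol C,\ba}=\sum_{\bq\in\mathcal Q^r}\cum(\e(q_1),\ldots,\e(q_r))\prod_j\beta_{C_j}(q_j)(\log q_j)^{a_j}.
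\]
These are the constants of \cite[\S7.3]{Ye}. They converge absolutely by \eqref{ze:blocks}.

\begin{theorem}[Higher connected terms]\label{cl:higher}
Let $E,F,\Pi,\pi$ be arbitrary, let $r\ge3$, and let $\supp\Phi\subset\Omega_r$. For every $J\ge0$,
\begin{equation}\label{cl:expansion}
\fC_T(\Phi)=(-1)^r\sum_{|\ba|\le J}\frac{\Gamma_{\boldsymbol C,\ba}}{\lambda^{r+|\ba|}}\,\frac{\partial^{\ba}\Phi(0)}{\ba!}+O(\lambda^{-r-J-1}).
\end{equation}
In particular this holds for separable tests satisfying \eqref{in:two}.
\end{theorem}
\begin{proof}
Expand $\Phi$ at $0$ in the definition of $\fC_T^0(\Phi)$. The remainder in each term is $O((\sum|\log q_j|/\lambda)^{J+1})$, and \eqref{ze:blocks} sums it. So $\fC_T^0(\Phi)$ has the stated expansion, whatever the support of $\Phi$. Now apply Theorem~\ref{cl:comparison}. Under \eqref{in:two} the box lies in $\Omega_r$, because $2\min(\xi^+,\xi^-)\le\sum|\xi_j|$.
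\end{proof}

For $r=2$ and labels $C,D$, the quantity $\fC_T^0(\Phi)$ is the left side of \eqref{ze:pair} with $\phi(u)=\Phi(u,-u)$, plus the same sum for $(D,C)$ with $\phi(u)=\Phi(-u,u)$. It is always bounded, by \eqref{ze:square}. Under \eqref{ze:PNT}, formula \eqref{ze:pair} expands it, and hence expands $\fC_T(\Phi)$ for $\supp\Phi\subset\Omega_2$.

\subsection{Raw moments and distinct indices}
For $f$ on $\R^r$ with $\widehat f=\Phi$, put
\[
\mathcal R_T(f)=\E_T\sum_{\gamma_1,\ldots,\gamma_r}f\Bigl(\frac{\lambda(\gamma_1-t)}{2\pi},\ldots,\frac{\lambda(\gamma_r-t)}{2\pi}\Bigr),
\qquad \alpha_j(u)=\frac{\log Q_{C_j}+\Delta_{C_j}\log(Tu/2\pi)}\lambda,
\]
where $\gamma_j$ runs over the zeros of label $C_j$. For $I\subset\{1,\ldots,r\}$ let $\Phi_I$ be the restriction of $\Phi$ to $\xi_j=0$ $(j\notin I)$, with the labels $(C_j)_{j\in I}$. We set $\fM^0_T(\Phi_\varnothing)=\Phi(0)$.

\begin{theorem}[Raw correlations]\label{cl:raw}
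If $\supp\Phi\subset\Omega_r$, then for every $N$
\begin{equation}\label{cl:rawformula}
\mathcal R_T(f)=\sum_I\fM_T^0(\Phi_I)\int w(u)\prod_{j\notin I}\alpha_j(u)\,du+O(\lambda^{-N}).
\end{equation}
If \eqref{ze:PNT} holds for all pairs of labels, then $\mathcal R_T(f)$ has a complete asymptotic expansion in powers of $1/\lambda$, determined by \eqref{ze:pair} and \eqref{cl:expansion}. The same is true when the zeros of each label are required to have distinct indices.
\end{theorem}
\begin{proof}
Apply the explicit formula in each variable, and let $I$ be the set of variables in which the prime sum is chosen. The resulting term has the form \eqref{ze:moment}, with a test $\Psi(u,\xi)$ depending on $u=t/T$. This test is obtained by applying \eqref{ze:M} in the other variables. Deleting coordinates preserves the condition in \eqref{in:region}, so $\Psi(u,\cdot)$ is supported in a fixed compact subset of $\Omega_{|I|}$.

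In \eqref{ze:M} use Stirling's formula for $|x|\le T^{1/2}$. Use the rapid decay of $f$ in horizontal strips for the other $x$ and for the poles. This gives
\[
\Psi(u,\xi)=\Phi_I(\xi)\prod_{j\notin I}\alpha_j(u)+O(T^{-1/2}),
\]
uniformly in $\xi$ and with any fixed number of derivatives in $u$. The height average of the remainder against $(a/b)^{-it}$ is $O(T^{-1/2}K_A)$, which is negligible by Lemma~\ref{cl:near}. The weight $w\prod\alpha_j$ has bounded derivatives, so the proof of Theorem~\ref{cl:comparison} applies to the main term. This proves \eqref{cl:rawformula}.

The distribution $\fM_T^0$ is the sum, over partitions without singletons, of tensor products of the distributions $\fC_T^0$. Under \eqref{ze:PNT} each factor has a complete expansion. By the uniform boundedness principle, its remainders are controlled by finitely many derivatives of the test. The expansions can therefore be multiplied.

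By inclusion--exclusion \cite[\S7.5]{Ye}, a distinct-index sum is a linear combination of raw sums in which variables of the same label are identified. Identifying variables pushes $\Phi$ forward under addition of the corresponding coordinates. This does not increase $\xi^+$ or $\xi^-$, so the support condition persists.
\end{proof}

\section{Failure beyond the constant two}

In this section every label is the trivial character of $\Q$, whose $L$-function is $\zeta$. We omit it from the notation.

\begin{theorem}[Optimality]\label{sh:main}
Fix $c$, $w$ and $\varepsilon>0$. For infinitely many $r$ there are real tests $f_1,\ldots,f_r$, with $\supp\widehat f_j\subset[-\sigma_j,\sigma_j]$ and $c\sum_j\sigma_j<2+\varepsilon$, such that
\[
\limsup_{T\to\infty}\bigl|\cum_T\bigl(X(t;f_1),\ldots,X(t;f_r)\bigr)\bigr|>0.
\]
\end{theorem}

Dilating the tests, we may take $c=1$, so that $\lambda=\log T$. Suppose the theorem is false. Then there are $0<\varepsilon<1$ and $r_0\ge3$ such that, for real tests,
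\begin{equation}\label{sh:hyp}
\cum_T\bigl(X(t;f_1),\ldots,X(t;f_r)\bigr)\longrightarrow0\qquad\text{whenever }r\ge r_0\text{ and }\sum_j\sigma_j<2+\varepsilon.
\end{equation}
By multilinearity this extends to complex tests.

\subsection{Mean values}

\begin{lemma}[Passage to joint moments]\label{sh:transfer}
Assume \eqref{sh:hyp}. Let $\Phi\in C_c^\infty(\R^r)$, with $r$ arbitrary. Suppose that every $\xi\in\supp\Phi$ satisfies $\sum|\xi_j|<2+\varepsilon$, and that $\min(\xi_B^+,\xi_B^-)<1$ for each of its subtuples $\xi_B$ of length less than $r_0$. Then $\fM_T(\Phi)-\fM_T^0(\Phi)\to0$.
\end{lemma}
\begin{proof}
The conditions are open. By a partition of unity we may assume that they hold on a closed box $\prod I_j$ which contains $\supp\Phi$ in its interior.

First let $\Phi=\bigotimes\phi_j$ with $\supp\phi_j\subset I_j$, and expand both moments into cumulants. For a block of size less than $r_0$, Theorem~\ref{cl:comparison} gives $\fC_T-\fC_T^0\to0$. For a larger block, $\fC_T\to0$ by \eqref{sh:hyp} and $\fC_T^0\to0$ by \eqref{ze:blocks}. All the $\fC_T^0$ are bounded. Hence $L_T(\phi_1,\ldots,\phi_r):=(\fM_T-\fM_T^0)(\bigotimes\phi_j)\to0$.

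Take any sequence $T\to\infty$. The uniform boundedness principle for multilinear forms on Fr\'echet spaces gives an integer $k$ with $|L_T|\ll\prod\|\phi_j\|_{C^k}$ along the sequence. Expand a general $\Phi$ in a Fourier series on the box, and multiply by a product of cutoffs which equals $1$ on $\supp\Phi$. This writes $\Phi$ as a sum of separable tests with rapidly decreasing coefficients. Dominated convergence completes the proof.
\end{proof}

For a finite sum $D(t)=\sum d(a,b)(a/b)^{-it}$, write $D^0=\sum d(a,b)\e(a/b)$. Call $D$ \emph{short} if $\sum|d(a,b)|\le T^{O(1)}$ and every term has $\min(a,b)\le T^{\theta}$, for a fixed $\theta<1$. By \eqref{cl:kernel},
\begin{equation}\label{sh:short}
\E_TD=\E D^0+o(1)\qquad(D\text{ short}).
\end{equation}
The same holds for any other fixed smooth probability weight of compact support. Norms $\|\cdot\|_\kappa$ refer to $\E_T$ or to $\E$, as appropriate.

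\begin{lemma}[Phase sums]\label{sh:phase}
Let $D=\sum_{n=p^k}d(n)\e(n)/(k\sqrt n)$ be a finite sum over prime powers, and let $v^2=\sum|d(n)|^2/n$. Then $\E e^{\Re D}\le e^{v^2}$, and $\|D\|_\kappa\ll_\kappa v$ for every $\kappa\ge1$.
\end{lemma}
\begin{proof}
The contributions $D_p$ of the different primes are independent and have mean zero. By Cauchy--Schwarz, $\|D_p\|_\infty^2\le\zeta(2)\sum_k|d(p^k)|^2p^{-k}$. Hoeffding's inequality $\E e^{\Re D_p}\le\exp(\|D_p\|_\infty^2/2)$ gives the first bound. Apply it to $\pm D/v$ and $\pm iD/v$ for the second.
\end{proof}

\subsection{Removing the small primes}
Let $H\ge150$ be an integer, let $\delta>0$ be sufficiently small in terms of $H$, and put $J=\lfloor\delta^{-1/5}\rfloor$. From now on $T$ is large in terms of $\delta$. Implied constants may depend on $H$ but not on $\delta$, and $o(1)$ refers to $T\to\infty$ with $\delta$ fixed.

Fix a smooth function $0\le\psi\le1$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. Define
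\[
P(s)=\sum_{n=p^k}\frac1{kn^s}\,\psi\Bigl(\frac{\log n}{\delta\lambda}\Bigr),\qquad
\zeta_\delta(s)=\zeta(s)e^{-P(s)}=\sum_{n\ge1}\frac{g(n)}{n^s}.
\]
The coefficients of $\log\zeta_\delta$ are nonnegative and supported on $n>T^\delta$. Thus $g\ge0$. Moreover $g(n)=1$ if all prime factors of $n$ exceed $T^{2\delta}$. For $V\in C_c^\infty((0,1))$ put
\[
S(V)=\sum_ng(n)n^{-1/2-it}V\Bigl(\frac{\log n}\lambda\Bigr).
\]
Expanding $\zeta_\delta=\exp(\log\zeta_\delta)$, and writing $\xi_j=\log n_j/\lambda$, we get
\begin{equation}\label{sh:poly}
S(V)=\sum_{1\le h\le1/\delta}\frac1{h!\,\lambda^h}\sum_{n_1,\ldots,n_h}V(\xi_1+\cdots+\xi_h)\prod_{j=1}^h\frac{1-\psi(\xi_j/\delta)}{\xi_j}\,\frac{\Lambda(n_j)}{n_j^{1/2+it}}.
\end{equation}
Each term is a joint prime sum whose test is smooth and compactly supported in $\{\xi_j\ge\delta\}$.

A \emph{bump on} $[\alpha,\beta]\subset(0,1)$ is the function $\exp(-1/((u-\alpha)(\beta-u)))$, extended by zero. Bumps are of Gevrey order two: $\|V^{(l)}\|_\infty\le C_0^{l+1}(l!)^2$. Integration by parts gives $c_0>0$ such that
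\begin{equation}\label{sh:gevrey}
\widetilde V(z):=\int V(u)e^{uz}\,du\ll\exp(\Re z-c_0|z|^{1/2})\qquad(\Re z\ge0).
\end{equation}
Put $V^*(u)=V(1-u)$, and define
\begin{gather*}
\Theta(z)=P\Bigl(\frac12-it-\frac z\lambda\Bigr)-P\Bigl(\frac12+it+\frac z\lambda\Bigr),\qquad
B(z)=e^{\Theta(z)-\Theta(0)}=\sum_{l\ge0}B_lz^l,\\
S^\sharp(V)=\sum_{l<J}\overline{B_l}\,S\bigl((V^*)^{(l)}\bigr).
\end{gather*}
The coefficient $B_l$ is a polynomial of degree at most $l$ in the $n^{\pm it}$ with $n\le T^{2\delta}$. Hence, for a bump $V$ on $[\alpha,\beta]$,
\begin{equation}\label{sh:length}
S^\sharp(V)\text{ is a sum of terms }d(a,b)(a/b)^{-it}\text{ with }a\le T^{1-\alpha+2\delta J},\quad b\le T^{2\delta J}.
\end{equation}

\begin{lemma}[Norms in the phase model]\label{sh:norms}
For a fixed bump $V$ we have $\|S(V)^0\|_4+\|S^\sharp(V)^0\|_4\ll\delta^{-8}$.
\end{lemma}
\begin{proof}
An even moment of a sum $\sum x_n\e(n)$ cannot decrease when the $x_n$ are replaced by majorants of their absolute values. Take $D$ as in Lemma~\ref{sh:phase}, with $d(n)=1$ for $T^\delta<n\le T$ and $d(n)=0$ otherwise. Then $v^2\le\log(1/\delta)+O(1)$. For every $G\in C_c^\infty((0,1))$ it follows that
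\[
\|S(G)^0\|_8\le\|G\|_\infty\|e^D\|_8\le\|G\|_\infty e^{8v^2}\ll\|G\|_\infty\delta^{-8}.
\]
For $|z|=1/\delta$, the function $\Theta(z)-\Theta(0)$ consists of a sum of the type in Lemma~\ref{sh:phase} and the conjugate of another. Both have $d(n)\ll\log n/(\delta\lambda)$ and $n\le T^{2\delta}$, so $v\ll1$. Hence $\|B(z)^0\|_8\ll1$, and Cauchy's formula gives $\|B_l^0\|_8\ll\delta^l$. By H\"older's inequality,
\[
\|S^\sharp(V)^0\|_4\ll\delta^{-8}\sum_{l<J}(C_0\delta J^2)^l\ll\delta^{-8}.\qedhere
\]
\end{proof}

\subsection{The reflection formula}
We use the following unconditional theorem of Selberg \cite{Sel} and Tsang \cite[Chapter 5]{Tsang}; see also \cite{BH}. For each integer $H\ge1$ there is $\theta\in(0,1/H)$ such that
\begin{equation}\label{sh:ST}
\int_{T/2}^{3T}\Bigl|\log|\zeta(\tfrac12+iv)|-\Re\sum_{p\le T^\theta}p^{-1/2-iv}\Bigr|^{2H}dv\ll_HT.
\end{equation}
It is usually stated on $[T,2T]$. Passing between neighbouring dyadic intervals changes the prime sum by $O(1)$.

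\begin{proposition}[Reflection]\label{sh:reflection}
There are a set $\mathcal G\subset[T,2T]$ with $\E_T(1-\mathbf 1_{\mathcal G})\ll\delta^{H/100}$, and a function $\omega(t)$ of modulus one, such that for every fixed bump $V$
\[
S(V)=\omega\,\overline{S^\sharp(V)}+O(e^{-J})+o(1)\qquad\text{uniformly for }t\in\mathcal G.
\]
\end{proposition}
\begin{proof}
Put $Z(z)=\zeta_\delta(\frac12+it+z/\lambda)$ and $\mathcal Z=\{-1\le\Re z\le\lambda+1,\ |\Im z|\le\lambda^3+1\}$.

\emph{Step 1: moments of the logarithm.} We claim that
\begin{equation}\label{sh:logmoment}
\E_T(\log^+|Z(z)|)^{2H}\ll(\log(1/\delta))^H\qquad\text{uniformly for }z\in\mathcal Z.
\end{equation}
We may assume $2\delta<\theta$. On the critical line, the difference between $P$ and the prime sum in \eqref{sh:ST} is a sum as in Lemma~\ref{sh:phase} with $v^2\ll\log(1/\delta)$. Its $2H$th absolute power is short. So \eqref{sh:ST} and \eqref{sh:short} give
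\begin{equation}\label{sh:line}
\int_{T/2}^{3T}\bigl(\log^+|\zeta_\delta(\tfrac12+iv)|\bigr)^{2H}dv\ll T(\log(1/\delta))^H.
\end{equation}
This proves the claim for $\Re z=0$.

The function $\zeta_\delta(s)(s-1)/s$ is holomorphic in $\Re s\ge\frac12$. It is $O(|s|\exp(T^{2\delta}))$ there, and has the same modulus as $\zeta_\delta$ on the boundary. The logarithm of its modulus is therefore at most the Poisson integral of $\log^+|\zeta_\delta(\frac12+iv)|$. For $s=\frac12+it+z/\lambda$ with $z\in\mathcal Z$ and $\Re z>0$, we have $|(s-1)/s|=1+o(1)$. The range $|v-\Im s|>T/4$ contributes $O(T^{2\delta-1})$ to the integral. On the remaining range, Minkowski's inequality and \eqref{sh:line} give \eqref{sh:logmoment}.

For $-1\le\Re z<0$ and the same $s$, the functional equation gives
\[
\log|Z(z)|\le\log|Z(-\bar z)|+|P(s)-P(1-\bar s)|+O(1).
\]
The middle term has bounded $2H$th moment, by \eqref{sh:short} and Lemma~\ref{sh:phase} with $d(n)\ll\log n/\lambda$. The claim follows.

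\emph{Step 2: the set $\mathcal G$.} Let $\mathcal G$ be the set of $t$ for which
\[
\iint_{\mathcal Z}\frac{(\log^+|Z(x+iy)|)^{2H}}{(1+|x+iy|)^3}\,dx\,dy\le\delta^{-H/50}
\qquad\text{and}\qquad\max_{|z|\le\delta^{-1/2}}|\Theta(z)-\Theta(0)|\le1.
\]
By \eqref{sh:logmoment} and Markov's inequality, the first condition fails with probability $O(\delta^{H/100})$. By Cauchy's formula, the maximum in the second is at most $2\delta^{1/2}$ times the mean of $|\Theta(z)-\Theta(0)|$ on $|z|=1/\delta$. This mean has bounded $2H$th moment, by \eqref{sh:short} and the proof of Lemma~\ref{sh:norms}. So the second condition fails with probability $O(\delta^H)$.

Let $t\in\mathcal G$. Apply the submean inequality to $\log|Z|$ on unit discs, and then H\"older's inequality. Since $3/(2H)\le1/100$,
\begin{equation}\label{sh:pointwise}
\log|Z(z)|\le\bigl((2+|z|)/\delta\bigr)^{1/100}\qquad(0\le\Re z\le\lambda,\ |\Im z|\le\lambda^3).
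\end{equation}
Cauchy's estimate gives $|B_l|\le e\,\delta^{l/2}$. For real $y$ the value $\Theta(iy)$ is purely imaginary, so $|B(iy)|=1$. Treating the cases $\delta^{1/2}|y|\le\frac12$ and $\delta^{1/2}|y|>\frac12$ separately, we get
\begin{equation}\label{sh:taylor}
\Bigl|B(iy)-\sum_{l<J}B_l(iy)^l\Bigr|\le7\,(2\delta^{1/2}|y|)^J\qquad(y\in\R).
\end{equation}

\emph{Step 3: moving to the critical line.} Let $G$ be $V$ or one of the $(V^*)^{(l)}$ with $l<J$. Mellin inversion gives $S(G)=\frac1{2\pi i}\int_{(\lambda)}Z(z)\widetilde G(z)\,dz$, and $Z$ is bounded on this line. Move the part with $|\Im z|\le\lambda^3$ to the imaginary axis. No pole is crossed. By \eqref{sh:gevrey} and \eqref{sh:pointwise}, the horizontal segments and the two tails contribute $\exp(O(\lambda)-c_0\lambda^{3/2})$. Thus
\begin{equation}\label{sh:mellin}
S(G)=\frac1{2\pi}\int_{-\lambda^3}^{\lambda^3}Z(iy)\widetilde G(iy)\,dy+o(1).
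\end{equation}

\emph{Step 4: the functional equation.} We have $\zeta(\frac12+iv)=e^{-2i\vartheta(v)}\overline{\zeta(\frac12+iv)}$, where $\vartheta$ is real and $2\vartheta'(v)=\lambda+O(1)$ for $v\asymp T$. With $\omega=e^{-2i\vartheta(t)+\Theta(0)}$, this gives
\[
Z(iy)=\omega\,e^{-iy}B(iy)\overline{Z(iy)}\,\bigl(1+O(|y|/\lambda)\bigr)\qquad(|y|\le\lambda^3).
\]
Insert this into \eqref{sh:mellin} with $G=V$. The term $O(|y|/\lambda)$ contributes $o(1)$. Now replace $B$ by its Taylor polynomial. The right side of \eqref{sh:pointwise} is at most $\delta^{-1/50}+\frac12c_0|y|^{1/2}+O(1)$. So by \eqref{sh:gevrey} and \eqref{sh:taylor} the error is
\[
\ll e^{\delta^{-1/50}}(2\delta^{1/2})^J\int_\R|y|^Je^{-c_0|y|^{1/2}/2}\,dy
\ll e^{\delta^{-1/50}}(C_1\delta^{1/2}J^2)^J\ll e^{-J},
\]
where $C_1$ depends only on $V$. What remains is $\omega$ times the conjugate of
\[
\sum_{l<J}\overline{B_l}\cdot\frac1{2\pi}\int_{-\lambda^3}^{\lambda^3}Z(iy)(-iy)^le^{iy}\widetilde V(-iy)\,dy.
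\]
The transform of $(V^*)^{(l)}$ is $(-z)^le^z\widetilde V(-z)$. By \eqref{sh:mellin}, the last expression is $S^\sharp(V)+o(1)$.
\end{proof}

\subsection{The contradiction}
\begin{proof}[Proof of Theorem~\ref{sh:main}]
Put $\eta=\varepsilon/100$, and fix an integer $\nu\ge\max(2r_0,4/\varepsilon)$. Let $V_1$ and $V_2$ be the bumps on $[1-3\eta,1-\eta]$ and $[\frac12-3\eta,\frac12-\eta]$. Choose nonzero smooth functions $\phi_1,\phi_2\ge0$, supported in $\nu^{-1}[\frac12+4\eta,\frac12+5\eta]$ and $\nu^{-1}[4\eta,5\eta]$ respectively. Define
\begin{gather*}
U_j=\frac1\lambda\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\,\phi_j\Bigl(\frac{\log n}\lambda\Bigr),\qquad Y=U_1^\nu\,\overline{U_2^\nu},\\
R=S(V_1)\overline{S(V_2)},\qquad R^\sharp=\overline{S^\sharp(V_1)}\,S^\sharp(V_2).
\end{gather*}
Put $\kappa=4+2/\nu$, and fix $H\ge150$ with $(H/100)(\frac14-\frac1\kappa)\ge17$. Take $\delta$ so small that $2\delta J\le\eta/4$ and $2\delta<4\eta/\nu$. The sum $Y$ does not depend on $\delta$.

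\emph{Step 1: the norm of $Y$.} We have $|Y|^\kappa=|U_1U_2|^{4\nu+2}$. Its mean is a moment \eqref{ze:moment}, and on the support of its test
\[
\sum|\xi_j|\le(4+2/\nu)(\tfrac12+10\eta)<2+\varepsilon.
\]
Each coordinate is less than $1/\nu$ in absolute value, so Lemma~\ref{sh:transfer} applies. The model moment is bounded by Lemma~\ref{sh:phase}. Therefore $\|Y\|_\kappa\ll1$.

\emph{Step 2: $R$ and $R^\sharp$ have nearly the same correlation with $Y$.} The sums $|S(V_1)|^2$ and $|S(V_2)|^4$ are short. So are $|S^\sharp(V_1)|^4$ and $|S^\sharp(V_2)|^2$, by \eqref{sh:length}. By \eqref{sh:short} and Lemma~\ref{sh:norms},
\[
\|S(V_1)\|_2+\|S(V_2)\|_4+\|S^\sharp(V_1)\|_4+\|S^\sharp(V_2)\|_2\ll\delta^{-8}.
\]
In particular $\|R-R^\sharp\|_{4/3}\ll\delta^{-16}$. By H\"older's inequality, the complement of $\mathcal G$ contributes
\[
\ll\delta^{-16}\,\|Y\|_\kappa\,(\delta^{H/100})^{1/4-1/\kappa}\ll\delta
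\]
to $\E_T(R-R^\sharp)\overline Y$. On $\mathcal G$ we apply Proposition~\ref{sh:reflection} to $V_1$ and $V_2$. The factor $\omega$ cancels, and
\[
|R-R^\sharp|\ll(e^{-J}+o(1))\bigl(|S(V_1)|+|S^\sharp(V_2)|\bigr).
\]
So $\mathcal G$ contributes $O(e^{-J}\delta^{-8})+o(1)$. Altogether,
\begin{equation}\label{sh:close}
\limsup_{T\to\infty}\bigl|\E_TR\overline Y-\E_TR^\sharp\overline Y\bigr|\ll\delta.
\end{equation}

\emph{Step 3: $R^\sharp$ is orthogonal to $Y$.} By \eqref{sh:length}, the terms $(a/b)^{-it}$ of $R^\sharp$ have $a\le T^{1/2+7\eta/2}$ and $b\le T^{7\eta/2}$. Hence $R^\sharp\overline Y$ is short, and its mean can be computed in the model. Let $Y_1$ be obtained from $Y$ by restricting $U_1$ and $U_2$ to primes. Lemma~\ref{sh:phase} gives $\|Y^0-Y_1^0\|_2=o(1)$, and Lemma~\ref{sh:norms} gives $\|(R^\sharp)^0\|_2\ll\delta^{-16}$. The functions $\phi_1,\phi_2$ have disjoint supports. So every term of $Y_1$ has $a/b$ in lowest terms, with $b\ge T^{4\eta}$. No such fraction occurs in $R^\sharp$. Consequently
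\begin{equation}\label{sh:zero}
\E_TR^\sharp\overline Y\longrightarrow0.
\end{equation}

\emph{Step 4: $R$ is not orthogonal to $Y$.} By \eqref{sh:poly}, $\E_TR\overline Y$ is a finite linear combination of moments \eqref{ze:moment} whose tests do not depend on $T$. On their supports
\[
\sum|\xi_j|\le(1-\eta)+(\tfrac12-\eta)+(\tfrac12+5\eta)+5\eta<2+\varepsilon.
\]
The negative coordinates come from $\overline{S(V_2)}$ and $\overline{U_1^\nu}$. For a subtuple of length less than $r_0$ we therefore have $\xi_B^-\le\frac12-\eta+r_0/\nu<1$. Lemma~\ref{sh:transfer} gives $\E_TR\overline Y=\E(R\overline Y)^0+o(1)$.

The model mean is a sum of nonnegative terms, and we retain only some of them. Take $\nu$ primes from $U_1$, with product $a$, and $\nu$ primes from $U_2$, with product $b$. Take a further prime $p_0$ with
\[
\tfrac12-\tfrac{27}4\eta\le\frac{\log p_0}\lambda\le\tfrac12-\tfrac{25}4\eta.
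\]
Use the term $ap_0$ of $S(V_1)$ and the term $bp_0$ of $S(V_2)$. The phases cancel. All the primes exceed $T^{2\delta}$, so $g(ap_0)=g(bp_0)=1$. The arguments of $V_1$ and $V_2$ are at distance at least $\eta/4$ from the ends of their supports, and lie inside them. By Mertens' estimates,
\begin{equation}\label{sh:positive}
\E(R\overline Y)^0\gg\sum_{p_0}\frac1{p_0}\prod_{j=1}^2\Bigl(\frac1\lambda\sum_p\frac{\log p}p\,\phi_j\Bigl(\frac{\log p}\lambda\Bigr)\Bigr)^\nu\gg1,
\end{equation}
with a constant independent of $\delta$.

For small $\delta$, the estimates \eqref{sh:close}, \eqref{sh:zero} and \eqref{sh:positive} are incompatible. Hence \eqref{sh:hyp} is false.
\end{proof}

\section{The pair input and further questions}

\subsection{Totally real fields}
In \cite{Ye}, estimate \eqref{ze:PNT} is proved when suitable base changes exist and no nonzero norm twist occurs. The standard combination of potential automorphy with Brauer induction gives further cases, with no solvability condition on the fields.

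\begin{proposition}\label{pr:real}
Let $E$ and $F$ be totally real. Suppose that $\Pi$ and $\pi$ are twists, by real powers of $|\det|$, of regular algebraic polarizable cuspidal representations. Suppose also that their $\ell$-adic representations remain irreducible over every totally real finite extension. Then \eqref{ze:PNT} holds for all pairs of labels, so the expansions of Theorem~\ref{cl:raw} are unconditional.
\end{proposition}
\begin{proof}
Let $E_C,E_D$ be the fields of the two labels. Then $E_C\otimes_\Q E_D$ is a product of totally real fields $K$. The proof of \cite[Theorem 3.7]{Ye} is local. It shows that, away from finitely many primes, the summands in \eqref{ze:PNT} are the coefficients of the negative logarithmic derivative of $\prod_KL_K(s)$. Here $L_K$ is the Rankin--Selberg Euler product formed from the local base changes of $C$ and $\widetilde D$ to $K$.

By \cite[Theorem 5.4.1]{BLGGT}, finitely many regular, irreducible, totally odd polarized compatible systems over $K$ become simultaneously automorphic over a totally real Galois extension $K'/K$. By \cite[Lemma 2.2.2]{BLGGT}, our two systems are then automorphic over each intermediate field $K_i$ with $K'/K_i$ soluble. Let $\tau_i,\upsilon_i$ be the resulting unitary cuspidal representations. Brauer's theorem gives such fields $K_i$, finite-order characters $\chi_i$ and integers $n_i$ with
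\[
L_K(s)=\prod_iL\bigl(s,(\tau_i\otimes\chi_i)\times\widetilde\upsilon_i\bigr)^{n_i},
\]
up to finitely many Euler factors. Harcos and Thorner \cite[Theorem 2.1]{HT} give a prime number theorem for each factor, with error $O(x(\log x)^{-A})$. Its main term is $x^{1+iy}/(1+iy)$ if $\upsilon_i\simeq\tau_i\otimes\chi_i|\det|^{iy}$, and zero otherwise. All the central characters have finite order, so only $y=0$ can occur. The omitted primes contribute $O(x^{\theta})$ with $\theta<1$, by \cite[Remark 3.9]{Ye}.
\end{proof}

\subsection{What remains open}
Theorems~\ref{cl:higher} and \ref{sh:main} determine the best constant valid for all orders and all labels. We have not settled three finer questions.
\begin{enumerate}
\item Theorem~\ref{sh:main} does not specify the orders $r$ at which \eqref{in:cum} fails. We cannot show that $2$ is optimal for one given $r$.
\item For a cuspidal $L$-function over $\Q$ of degree $\Delta>1$, random matrix theory predicts Gaussian behaviour up to $c\sum\sigma_j=2\Delta$. Our results do not decide any part of the interval $(2,2\Delta]$.
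\item For unrelated representations over arbitrary fields, the pair prime number theorem remains unproved. Formulas \eqref{cl:expansion} and \eqref{cl:rawformula} hold without it, but the pair sums in \eqref{cl:rawformula} are then left unevaluated.
\end{enumerate}

\end{document}
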